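\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newtheorem*{remark}{Remark}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathrm H}
\newcommand{\x}{\mathbf x}

\title{The shape of intersection norms and stable norms on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dual unit ball of the intersection norm of a multicurve on a surface of genus $g$ is an integer polytope. Cossarini and Dehornoy asked which polytopes occur. On the torus, symmetry and parity are the only conditions. We show that for $g\ge2$ almost no polytope occurs: the dual unit balls are nowhere dense among symmetric convex bodies, even up to arbitrary linear maps, and they are a vanishing fraction of the candidates in a large box. In large genus they all resemble cubes. Each has a section of dimension $g/\mathrm{polylog}\,g$ that is a cube up to a factor $\mathrm{polylog}\,g$, and its distance to ellipsoids is the largest possible up to a factor $O(\log^2 g)$. The results on shape also hold for the stable norm of every Riemannian or reversible Finsler surface.
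\end{abstract}

\maketitle

\section*{Introduction}

This article is about the norms that lengths of curves induce on the homology of a surface. We want to know how far these norms are from being arbitrary.

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$. Let $\gamma$ be a \term{multicurve} on $\Sigma$, that is, a finite family of closed curves in general position. For $a\in\HH_1(\Sigma;\ZZ)$, let $\x_\gamma(a)$ be the least number of crossings between $\gamma$ and a cycle of class $a$. This function extends to a seminorm on $\HH_1(\Sigma;\RR)$. We only consider the case where it is a norm, the \term{intersection norm} of $\gamma$. Its dual unit ball is a polytope in $\HH^1(\Sigma;\RR)$. When $\gamma$ is geodesic and fills a hyperbolic surface, Cossarini and Dehornoy \cite{CD} proved that the interior integer points of the right parity in this polytope classify the Birkhoff sections of the geodesic flow that are bounded, negatively, by the symmetric lift of $\gamma$.

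The first question of \cite[Section 5]{CD} asks which polytopes arise in this way. They must be \term{admissible}: symmetric, with nonempty interior, and with integer vertices that are all congruent modulo $2$. On the torus every admissible polygon arises \cite{Th,Sc}, so every norm on the plane is a limit of rescaled intersection norms. In genus $2$, Sane \cite{Sa} showed that certain subpolytopes of $[-1,1]^4$ do not arise. This left open the possibility that, as on the torus, everything is realized up to scale. We show that the opposite is true.

Call \term{surface norm} any norm $\x$ on $\HH_1(\Sigma;\RR)$ that is a limit of positive multiples of intersection norms. We denote its dual norm by $\|\cdot\|_*$ and its dual unit ball by $B^*_\x$.

\begin{introtheorem}\label{T:Segment}
Let $g\ge2$. The unit sphere of every surface norm $\x$ contains a segment of $\x$-length $1/(20g)$. Consequently there is an open and dense set of symmetric convex bodies in $\RR^{2g}$ none of which is linearly isomorphic to the dual unit ball of a surface norm.
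\end{introtheorem}

Every polytope has segments in its boundary, so the content of the theorem is that the length does not depend on $\gamma$. Rescaled admissible polytopes are dense among symmetric convex bodies. Hence every such body is close to a polytope no multiple of which is realized.

Below we state a much stronger restriction in large genus and a count of the realized polytopes. We then compare these results with what was known about stable norms.

\subsection*{Large genus.}
The \term{Banach--Mazur distance} between two symmetric convex bodies $B,B'$ is the least $D$ such that $B''\subset B\subset DB''$ for some linear image $B''$ of $B'$. Throughout the article we put
\[ L=\log_2(17g). \]

\begin{introtheorem}\label{T:Cube}
There is an absolute constant $c>0$ such that every surface norm $\x$ in genus $g$ has the following properties.
\begin{enumerate}
\item The ball $B^*_\x$ contains a sum of segments $\sum_i[-\xi_i,\xi_i]$ with $\sum_i\|\xi_i\|_*\ge g/(24L^2)$.
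\item The Banach--Mazur distance from $B^*_\x$ to an ellipsoid is at least $\sqrt g/(43L^2)$.
\item Some central section of $B^*_\x$, of dimension at least $cg/L^5$, is at Banach--Mazur distance at most $L^3/c$ from a cube.
\end{enumerate}
\end{introtheorem}

All three bounds are optimal up to the logarithmic factors. For any norm in dimension $2g$, the sum in (1) is at most $2g$, as one sees with an Auerbach basis, and the distance in (2) is at most $\sqrt{2g}$ by John's theorem. No assumption is made on the systole or on the relative sizes of the handles.

\subsection*{Counting polytopes.}
We say that a polytope in $\RR^{2g}$ is \term{realized} if it is the dual unit ball of an intersection norm under some identification $\HH^1(\Sigma;\ZZ)\simeq\ZZ^{2g}$.

\begin{introtheorem}\label{T:Count}
Let $g\ge2$. There is a constant $C_g$ such that, for every integer $R\ge2$, the box $[-R,R]^{2g}$ contains at most $R^{C_gR}$ realized polytopes, whereas it contains at least $2^{R^{2g-2}/(8g)-2g}$ admissible ones.
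\end{introtheorem}

\subsection*{Stable norms.}
The \term{stable norm} of a Riemannian or reversible Finsler metric assigns to a real homology class the infimum of the lengths of the real cycles representing it. On a surface it is a surface norm (Lemma~\ref{L:Stable}), so Theorems~\ref{T:Segment} and~\ref{T:Cube} apply to it.

In dimension at least $3$ there is no such restriction: Babenko and Balacheff \cite{BB} realize every rational symmetric polytope as a stable unit ball. On surfaces of genus at least $2$, Massart \cite{Ma} proved that the stable unit sphere of a smooth metric has flats at rational points; see also \cite{BM}. This is the closest ancestor of Theorem~\ref{T:Segment}. Those flats come from geodesics trapped near a closed geodesic, and their size depends on the metric. So they give no information on limits of stable norms, or on polytopes. To my knowledge, no open set of norms was known to be excluded up to linear isomorphism.

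Theorem~\ref{T:Cube} is in the spirit of the work of Buser and Sarnak \cite{BS} and Gromov \cite{Gr}, who showed that homology lattices of surfaces of large genus are atypical because they have short vectors. Here we forget the lattice and the intersection form, and the normed space itself is atypical. A related phenomenon is the presence of large $\ell_1$ subspaces in transportation cost spaces \cite{DKO}.

\begin{remark}
These theorems give necessary conditions only. They rule out any analogue of the torus case in higher genus, but they are not a criterion for deciding whether a given polytope is realized.
\end{remark}

\tableofcontents

\section{Graphs, short bases and stable norms}\label{S:Graphs}

Given $\gamma$, the \term{length} $|\alpha|$ of a generic curve $\alpha$ is its number of crossings with $\gamma$. We write $a\cdot b$ for the algebraic intersection number. An oriented multicurve is \term{simple} if it is embedded. We use three facts from \cite[Section 1]{CD}.
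\begin{itemize}
\item The function $\x_\gamma$ is homogeneous and subadditive.
\item Every integral class $a$ contains a simple multicurve of length $\x_\gamma(a)$. We call such a multicurve \term{realizing}.
\item (Partitioning.) A simple multicurve of class $na$, with $a$ integral and $n\ge1$, is the disjoint union of $n$ simple multicurves of class $a$.
\end{itemize}

Let $G$ be a finite connected graph embedded in $\Sigma$, with positive edge lengths $|e|$, such that $\HH_1(G;\RR)\to\HH_1(\Sigma;\RR)$ is onto. We let $\x_G(a)$ be the minimum of $\sum_e|\beta_e|\,|e|$ over the real cycles $\sum_e\beta_e e$ of class $a$.

\begin{lemma}\label{L:Dual}
Every intersection norm is of the form $\x_G$, where all edges of $G$ have length $1$. Each integral class $a$ is represented by an integral cycle of $G$ of length $\x_G(a)$.
\end{lemma}

\begin{proof}
Take a vertex in each component of $\Sigma\setminus\gamma$, and an edge across each component of $\gamma$ minus its double points. Since $\x_\gamma$ is a norm, closed curves that miss $\gamma$ are null-homologous. So every generic closed curve is homologous to the closed walk in $G$ that makes the same crossings. Hence $\x_\gamma(a)$ is the least length of an integral cycle of class $a$ in $G$. The minimum over real cycles is attained at a rational cycle, so it has the same value by homogeneity of $\x_\gamma$.
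\end{proof}

\begin{lemma}\label{L:Stable}
The stable norm of a Riemannian or reversible Finsler metric on $\Sigma$ is a surface norm.
\end{lemma}

\begin{proof}
Suppose first that $G$ is a graph whose faces are discs and whose edge lengths are even integers. Mark $|e|$ points on each edge $e$. In each face, join every marked point of the boundary to the opposite one by a generic chord. The chords form a multicurve $\gamma$. An arc across a face meets at least as many chords as there are marked points on the shorter of the two boundary arcs with the same ends. So any curve can be pushed into $G$ without getting longer, and $\x_\gamma=\x_G$. By scaling and rounding, $\x_G$ is a surface norm for any positive edge lengths.

The stable unit ball is the closed convex hull of the classes $[\alpha]/\mathrm{length}(\alpha)$ of closed curves. Choose finitely many curves in general position for which this hull contains $1-\varepsilon$ times the ball. Complete their union to a graph $G$ whose faces are discs, with the lengths induced by the metric. Then $\x_G$ lies between the stable norm and $(1-\varepsilon)^{-1}$ times it.
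\end{proof}

Now let $G$ be as in Lemma~\ref{L:Dual}. A \term{loop} is a closed walk in $G$. We use the greedy construction of a homology basis, see \cite{EW}.

\begin{defi}
A \term{short basis} is a sequence of loops $\alpha_1,\dots,\alpha_{2g}$ in which each $\alpha_i$ is a shortest loop whose class is outside the real span of $[\alpha_1],\dots,[\alpha_{i-1}]$.
\end{defi}

By construction, the class of any loop of length at most $\ell$ lies in the span of the $[\alpha_i]$ with $|\alpha_i|\le\ell$.

\begin{lemma}\label{L:Ball}
If all vertices of a loop are within distance $r$ of a vertex $t$, then the loop is homologous to a sum of loops of length at most $2r+1$.
\end{lemma}

\begin{proof}
Join each vertex to $t$ by a shortest path, and use these paths to close up each edge of the loop.
\end{proof}

\section{Long segments in the unit sphere}\label{S:Segment}

In this section $g\ge2$ and $\x=\x_\gamma$ is an intersection norm. Let $a$ be a nonzero integral class of least norm, and put $s=\x(a)$. Every closed curve of length less than $s$ is then null-homologous. Theorem~\ref{T:Segment} will follow from the next statement.

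\begin{prop}\label{P:Split}
Let $b$ be a nonzero integral class with $a\cdot b=0$. For every integer $n\ge20g\,\x(b)/s$,
\[ \x(na+b)=\x((n-1)a+b)+\x(a). \]
\end{prop}

The idea is to subtract a realizing multicurve of class $b$ from one of class $na+b$. The difference consists mostly of short curves of class $a$, and many of these are parallel. On the annulus that they span, the multicurve of class $b$ is too small a perturbation to open up all these closed curves.

Adding to $\gamma$ a close parallel copy doubles the norm and does not affect the statement. So we assume that $s$ is even.

\subsection{Stream functions on an annulus}
Let $A\subset\Sigma$ be an embedded annulus with generic boundary curves $\rho,\rho'$, both oriented so as to have class $a$. We name them so that $A$ is on the left of $\rho$ and on the right of $\rho'$.

Let $\mu$ be a simple multicurve transverse to $\partial A$, with $[\mu]\cdot a=0$. Closed curves in $A$ have zero intersection number with $\mu$. Hence there is a locally constant function $\psi_\mu:A\setminus\mu\to\ZZ$ that increases by $1$ when one crosses $\mu$ from right to left. We call it a \term{stream function} of $\mu$. The \term{level} of a point of $\mu\cap A$ is the average of the values of $\psi_\mu$ on its two sides.

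\begin{lemma}[Closed level curves]\label{L:Level}
If $\min_{\rho'}\psi_\mu-\max_\rho\psi_\mu\ge k$ for an integer $k\ge1$, then $\mu$ contains $k$ disjoint multicurves of class $a$.
\end{lemma}

\begin{proof}
There are at least $k$ numbers $h\in\ZZ+\frac12$ between $\max_\rho\psi_\mu$ and $\min_{\rho'}\psi_\mu$. For each of them, the set $\mu_h$ of points of level $h$ misses $\partial A$, so it is a union of components of $\mu$. The region $\{\psi_\mu>h\}$ has oriented boundary $\mu_h-\rho'$. Thus $[\mu_h]=a$.
\end{proof}

\begin{lemma}[Oscillation]\label{L:Osc}
Suppose that no component of $\mu$ is null-homologous and that $|\rho|<2s$. Then $\max_\rho\psi_\mu-\min_\rho\psi_\mu\le8|\mu|/s$. The same holds with $\rho'$ in place of $\rho$.
\end{lemma}

\begin{proof}
The curve $\rho$ is a union of four arcs of length at most $s/2$. Let $\lambda$ be one of them. The oscillation of $\psi_\mu$ on $\lambda$ is the number of distinct levels of the points of $\mu\cap\lambda$. We show that this number is at most $2|\mu|/s$.

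Let $p,q$ be points of $\mu\cap\lambda$ that are consecutive along a component of $\mu$ and have different levels. Follow $\mu$ from $p$ to $q$ and return along $\lambda$. Pushing the first part slightly to the left of $\mu$ shows that the intersection number of this closed curve with $\mu$ is, up to sign, the difference of the two levels. So the curve is not null-homologous, and has length at least $s$. Therefore the arc of $\mu$ from $p$ to $q$ has length at least $s/2$.

A component of $\mu$ that meets $\lambda$ at $k\ge2$ distinct levels contains at least $k$ such arcs, so its length is at least $ks/2$. This bound also holds for $k=1$, since every component has length at least $s$. Summing over the components proves the lemma.
\end{proof}

\begin{lemma}[Parallel curves]\label{L:Parallel}
Among $m\ge1$ disjoint simple closed curves of class $a$, at least $m/(g-1)$ form a sequence in which consecutive curves bound annuli with disjoint interiors.
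\end{lemma}

\begin{proof}
Assume $m\ge2$ and cut $\Sigma$ along the curves. No single curve separates, and any two of them do. So the adjacency graph of the pieces has no bridge and has first Betti number at most $1$. It is therefore a cycle. Each piece has two boundary curves, and the genera of the pieces add up to $g-1\ge1$. Removing the pieces of positive genus breaks the cycle into at most $g-1$ sequences of the required kind.
\end{proof}

\subsection{Proof of Proposition~\ref{P:Split}}
Put $t=\x(b)/s$, so that $t\ge1$ and $n\ge20gt$. Let $\beta$ and $\beta_0$ be realizing multicurves of classes $na+b$ and $b$, in general position and without null-homologous components. Smooth the crossings of $\beta\cup(-\beta_0)$ according to the orientations, inside small discs disjoint from $\gamma$. We obtain a simple multicurve $\sigma$ of class $na$, with
\begin{equation}\label{E:Sigma}
|\sigma|=\x(na+b)+\x(b)\le(n+2t)s.
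\end{equation}
Moreover $\beta-\beta_0-\sigma=\partial w$, where $w$ is a $2$-chain supported in the small discs, with multiplicities in $\{-1,0,1\}$.

Partition $\sigma$ into $n$ multicurves of class $a$. Each has length at least $s$, so by \eqref{E:Sigma} at least $n-2t$ of them have length less than $2s$. Each of the latter has exactly one component that is not null-homologous, and this component has class $a$. Lemma~\ref{L:Parallel} gives a sequence of $K$ parallel curves among these components, where
\[ K\ge\frac{n-2t}{g-1}>20t. \]
Let $A$ be a thin neighbourhood of the union of these curves and of the annuli between them. We choose its boundary curves $\rho,\rho'$ disjoint from $\sigma$, transverse to $\beta$ and $\beta_0$, and of length less than $2s$. Since $a\cdot b=0$, the multicurves $\sigma,\beta_0,\beta$ all have stream functions on $A$. Fix generic points $p\in\rho$ and $p'\in\rho'$, and write $\Delta f=f(p')-f(p)$.

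\begin{claim}
$\Delta\psi_\sigma\ge K-t$.
\end{claim}

\begin{proof}
The number $\Delta\psi_\sigma$ counts the components of $\sigma$ in $A$ of class $a$, minus those of class $-a$. If $\sigma$ has $j$ components of class $-a$, the others have total class $(n+j)a$. Then $|\sigma|\ge(n+2j)s$, and \eqref{E:Sigma} gives $j\le t$.
\end{proof}

\begin{claim}
$\Delta\psi_{\beta_0}\ge-17t$.
\end{claim}

\begin{proof}
The multicurve $-\beta_0$ has length $ts$, so it contains at most $t$ disjoint multicurves of class $a$. By Lemma~\ref{L:Level}, $\min_\rho\psi_{\beta_0}-\max_{\rho'}\psi_{\beta_0}\le t$. By Lemma~\ref{L:Osc}, $\psi_{\beta_0}$ oscillates by at most $8t$ on each boundary curve.
\end{proof}

The function $\psi_\beta-\psi_{\beta_0}-\psi_\sigma-w$ has no jumps, so it is constant on $A$. Therefore
\[ \Delta\psi_\beta\ge K-18t-2>0 \]
for all choices of $p$ and $p'$. By Lemma~\ref{L:Level}, $\beta$ contains a multicurve of class $a$. The rest of $\beta$ has class $(n-1)a+b$, so $\x(na+b)\ge\x(a)+\x((n-1)a+b)$. The reverse inequality is subadditivity.\qed

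\subsection{Proof of Theorem~\ref{T:Segment}}
For $b$ as in Proposition~\ref{P:Split}, the function $r\mapsto\x(ra+b)-rs$ on $\RR$ is convex and non-increasing. It takes the same value at $n-1$ and at $n=\lceil20g\,\x(b)/s\rceil$, so it is constant on $[n-1,\infty)$. Thus
\begin{equation}\label{E:Cone}
\x((r+r')a+b)=\x(ra+b)+r's\qquad\text{whenever } rs\ge20g\,\x(b)\text{ and }r'\ge0.
\end{equation}
By homogeneity and continuity, \eqref{E:Cone} holds for every $b$ in the real hyperplane $a^\perp=\{b: a\cdot b=0\}$.

Put $u=a/s$. The unit sphere of $a^\perp$ contains $u$ and $-u$, and it is connected because $g\ge2$. So it contains a point $u'$ with $\x(u'-u)=1/(20g)$. Taking $b=u'-u$ and $r=r'=1/s$ in \eqref{E:Cone}, we get
\begin{equation}\label{E:Flat}
\x(u)=\x(u')=1,\qquad \x(u+u')=2,\qquad \x(u-u')=\frac1{20g}.
\end{equation}
Hence the segment $[u,u']$ lies in the unit sphere.

The norms for which \eqref{E:Flat} has a solution form a closed set that is invariant under linear isomorphisms. So this set contains all surface norms. It contains no strictly convex norm, and strictly convex norms are dense. Its complement is therefore open and dense. Passing to dual unit balls gives the second assertion.\qed

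\begin{remark}
If $|\cdot|$ is a Euclidean norm with $\x\le|\cdot|\le D\x$, then \eqref{E:Flat} and the parallelogram law give $D^2\ge1+1/(1600g^2)$. For instance, no linear image of the convex hull of the even integer points of a large round ball is realized. Together with Theorem~\ref{T:Cube}(2), this gives a lower bound $D\ge1+\varepsilon$ with $\varepsilon>0$ independent of the genus $g\ge2$.
\end{remark}

\section{Large cubes in the dual unit ball}\label{S:Cube}

We now prove Theorem~\ref{T:Cube}. Until Section~\ref{S:ProofCube} we work with a graph $G$ as in Lemma~\ref{L:Dual}, and $\x=\x_G$. We look for many cocycles on $G$ that have large norms and whose supports overlap little. We find them by cutting $G$ at smaller and smaller scales, and recording the homology that is lost at each step.

The statement is invariant under scaling, so we may subdivide each edge into three edges of length $1$. Then no edge has equal endpoints. Take a short basis and mark three equally spaced vertices on each $\alpha_i$. We call them \term{terminals}. There are at most $6g$ terminals, and every vertex of $\alpha_i$ is within distance $|\alpha_i|/6$ of one of them.

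\subsection{Random cuts}
The following partition is that of C\u alinescu, Karloff and Rabani \cite{CKR}, and Lemma~\ref{L:Cost} is the estimate of Fakcharoenphol, Rao and Talwar \cite{FRT}. Random partitions around a short system of loops were used on surfaces by Lee and Sidiropoulos \cite{LS}.

Choose a uniformly random order on the terminals and, independently, a uniformly random $\theta\in[0,1)$. For integers $j\ge-1$ put $r_j=2^{j+\theta}$. Since $r_j\ge\frac12$, we have
\begin{equation}\label{E:Radii}
2r_{j+1}+1\le6r_j.
\end{equation}

\begin{defi}
The \term{owner} $o_j(v)$ of a vertex $v$ at scale $j$ is the first terminal within distance $r_j$ of $v$. If there is none, we put $o_j(v)=\varnothing$. We let $X_j$ be the set of edges whose endpoints have different values of $o_i$ for some $i\ge j$. We let $G_j$ be the graph obtained from $G$ by deleting these edges, and $V_j$ the image of $\HH_1(G_j;\RR)$ in $\HH_1(\Sigma;\RR)$.
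\end{defi}

The spaces $V_j$ increase with $j$. For large $j$ we have $X_j=\varnothing$ and $V_j=\HH_1(\Sigma;\RR)$.

\begin{lemma}[Cost of an edge]\label{L:Cost}
For every edge $e$ we have $\EE\sum_{j:\,e\in X_j}r_j\le2L$.
\end{lemma}

\begin{proof}
Number the terminals $t_1,t_2,\dots$ so that their distances $d_1,d_2,\dots$ to the nearer endpoint of $e$ are non-decreasing. Suppose that $o_j$ differs at the two endpoints. Among the terminals with $d_i\le r_j$, let $t_i$ be the first in the random order. It is not within $r_j$ of both endpoints, since it would then own both. So $d_i\le r_j<d_i+1$. Moreover $t_i$ precedes $t_1,\dots,t_{i-1}$, an event of probability $1/i$ that is independent of $\theta$. Now
\[ \EE\sum_j r_j\mathbf 1_{[d_i,d_i+1)}(r_j)=\int_{-1}^\infty2^y\,\mathbf 1_{[d_i,d_i+1)}(2^y)\,dy\le\frac1{\ln2}. \]
Hence the expected sum of the $r_j$ over the scales where the owners differ is at most $(1+\ln 6g)/\ln2\le L$. The lemma follows because $\sum_{i\le j}r_i\le2r_j$.
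\end{proof}

The next lemma says that at least half of the homology is lost in the process.

\begin{lemma}[Isotropy]\label{L:Iso}
The intersection form vanishes on $V_{-1}$. In particular $\dim V_{-1}\le g$.
\end{lemma}

\begin{proof}
Distinct components of $G_{-1}$ are disjoint in $\Sigma$, so it is enough to consider one component $C$. Each $o_j$ is constant on $C$. If $o_{-1}\ne\varnothing$ on $C$, then $C$ is a single vertex, since $r_{-1}<1$.

Otherwise let $j$ be the largest scale with $o_j=\varnothing$ on $C$. All vertices of $C$ are within $r_{j+1}$ of one terminal. By Lemma~\ref{L:Ball} and \eqref{E:Radii}, the classes carried by $C$ lie in the span $W$ of the $[\alpha_i]$ with $|\alpha_i|\le6r_j$. Every vertex of such an $\alpha_i$ is within $r_j$ of a terminal, so it does not belong to $C$. Thus the classes carried by $C$ lie in $W$ and are orthogonal to $W$.
\end{proof}

\subsection{Packing cocycles}
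We need the following classical fact, which goes back to Erd\H os and P\'osa \cite{EP}. Multiple edges and edges with equal endpoints are allowed.

\begin{lemma}\label{L:EP}
A finite graph with first Betti number $k\ge1$ contains at least $k/(2\log_22k)$ embedded cycles with no edge in common.
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree at most $1$ and suppress vertices of degree $2$. If a component is a circle, regard it as a cycle with one edge. Otherwise all degrees are at least $3$, so there are at most $2k-2$ vertices. If no cycle has at most $2r$ edges, a ball of radius $r$ has at least $3\cdot2^r-2$ vertices. Taking the least $r$ with $2^r>2k/3$, we find a cycle with at most $2\log_22k$ edges. Deleting its edges lowers the Betti number by at most $2\log_22k$. Repeat until the Betti number is zero.
\end{proof}

Call \term{cocycle} a real $1$-cochain of $G$ that vanishes on the cycles that are null-homologous in $\Sigma$. A cocycle $\delta$ defines a class $[\delta]\in\HH^1(\Sigma;\RR)$. Let $G^*$ be the dual graph, with a vertex for each component of $\Sigma\setminus G$ and an edge across each edge of $G$. The null-homologous cycles of $G$ are spanned by the boundaries of these components. So cocycles are the same thing as real cycles of $G^*$.

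\begin{lemma}[Packing]\label{L:Pack}
Let $j\ge-1$ and $k_j=\dim V_{j+1}-\dim V_j$. There is a set $\mathcal D_j$ of at least $k_j/(2\log_24g)$ cocycles, with values in $\{-1,0,1\}$ and with disjoint supports contained in $X_j$, such that $\|[\delta]\|_*\ge1/(6r_j)$ for every $\delta\in\mathcal D_j$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of cocycles supported in $X_j$. It is the cycle space of the subgraph $X_j^*$ of $G^*$ dual to $X_j$. Its elements vanish on $V_j$. Conversely, a cohomology class that vanishes on $V_j$ is exact on $G_j$, so it has a representative in $Z$. Hence restriction gives a surjection $Z\to(V_{j+1}/V_j)^*$.

Choose a maximal spanning forest of $X_j^*$. Its fundamental cycles span $Z$, so $k_j$ of them map to a basis of $(V_{j+1}/V_j)^*$. Add the corresponding $k_j$ edges to the forest. The resulting graph $Y$ has Betti number $k_j\le2g$, and its cycle space injects into $(V_{j+1}/V_j)^*$. Let $\mathcal D_j$ consist of the cycles of $Y$ given by Lemma~\ref{L:EP}, with arbitrary orientations. (If $k_j=0$, take $\mathcal D_j$ empty.)

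Each $\delta\in\mathcal D_j$ is nonzero on some loop in $G_{j+1}$. This loop contains an edge of $X_j\setminus X_{j+1}$. One endpoint of that edge has an owner at scale $j$, hence also at scale $j+1$. Since $o_{j+1}$ is constant along the loop, all its vertices are within $r_{j+1}$ of one terminal. By Lemma~\ref{L:Ball} and \eqref{E:Radii}, $\delta$ is nonzero on a loop of length at most $6r_j$. Its value there is an integer, which gives the bound.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Cube}}\label{S:ProofCube}

\begin{proof}[Proof of (1)]
There are finitely many possibilities for the sequence of functions $(o_j)$. Fix the sets $\mathcal D_j$ for each of them. For every cocycle $\delta$ with values in $\{-1,0,1\}$, put
\[ \xi_\delta=\frac1{2L}\Bigl(\EE\sum_{j:\,\delta\in\mathcal D_j}r_j\Bigr)[\delta]. \]
Let $\beta=\sum_e\beta_ee$ be a real cycle of $G$. The cocycles of $\mathcal D_j$ have disjoint supports in $X_j$, so Lemma~\ref{L:Cost} gives
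\[ \sum_\delta|\xi_\delta(\beta)|\le\frac1{2L}\,\EE\sum_jr_j\sum_{e\in X_j}|\beta_e|\le\sum_e|\beta_e|. \]
Thus $\sum_\delta|\xi_\delta(a)|\le\x(a)$ for every class $a$. This says that $\sum_\delta[-\xi_\delta,\xi_\delta]\subset B^*_\x$. On the other hand $\sum_jk_j\ge g$ by Lemma~\ref{L:Iso}, so Lemma~\ref{L:Pack} gives
\[ \sum_\delta\|\xi_\delta\|_*\ge\frac1{12L}\,\EE\sum_j\#\mathcal D_j\ge\frac g{24L\log_24g}. \]
This proves (1) for multiples of intersection norms.

For a general surface norm $\x$, choose such a multiple $\x'$ with $\x'\le\x\le(1+\varepsilon)\x'$. The classes found for $\x'$ also work for $\x$ when $\varepsilon$ is small, because $\log_24g<L$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $E\subset B^*_\x\subset DE$, where $E$ is the unit ball of a Euclidean norm $|\cdot|$. Then $\|\xi_i\|_*\le|\xi_i|$, and $\sum_i|\langle\xi_i,y\rangle|\le D|y|$ for all $y$. Averaging over a standard Gaussian vector $y$ gives $\sqrt{2/\pi}\,\sum_i|\xi_i|\le D\sqrt{2g}$. Hence $D\ge\sqrt g/(24\sqrt\pi L^2)$, and $24\sqrt\pi<43$.
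\end{proof}

For the last part we reduce the number of segments with the following result.

\begin{theo}[Talagrand \cite{Ta}; in this form, {\cite[Thm.~1.1]{CP}}]\label{T:Talagrand}
There is an absolute constant $C$ with the following property. Given finitely many linear forms $f_i$ on $\RR^d$, $d\ge2$, there are weights $w_i\ge0$, at most $Cd\log d$ of them nonzero, such that $\frac12\sum_i|f_i|\le\sum_iw_i|f_i|\le2\sum_i|f_i|$ on $\RR^d$.
\end{theo}

\begin{proof}[Proof of (3)]
Put $S=g/(24L^2)$. Apply Theorem~\ref{T:Talagrand} to the forms $(a,z)\mapsto\xi_i(a)+z\|\xi_i\|_*$ on $\HH_1(\Sigma;\RR)\times\RR$, and put $\zeta_i=w_i\xi_i/2$. At most $C'gL$ of the $\zeta_i$ are nonzero, with $C'\ge1$ absolute, and
\[ \sum_i|\zeta_i(a)|\le\x(a)\quad\text{for all }a,\qquad\sum_i\|\zeta_i\|_*\ge S/4. \]
Put $\tau=S/(8C'gL)=1/(192C'L^3)$, and discard the $\zeta_i$ of norm less than $\tau$. The remaining norms are at most $1$ and add up to at least $S/8$, so at least $S/8$ indices remain. For each of them choose a unit vector $a_i$ with $\zeta_i(a_i)\ge\tau$.

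We finish with a standard random selection. Keep each index independently with probability $\tau/4$. Given that $i$ is kept, the sum of $|\zeta_j(a_i)|$ over the other kept indices $j$ has expectation at most $\tau/4$. So it is at most $\tau/2$ with probability at least $\frac12$. It follows that there is a set $I$ of at least $S\tau/64$ indices such that $\sum_{j\in I\setminus\{i\}}|\zeta_j(a_i)|\le\tau/2$ for all $i\in I$. For real numbers $(\lambda_j)_{j\in I}$ we then have
\[ \frac\tau2\max_j|\lambda_j|\le\Bigl\|\sum_{j\in I}\lambda_j\zeta_j\Bigr\|_*\le\max_j|\lambda_j|, \]
where the lower bound comes from evaluating at an $a_i$ with $|\lambda_i|$ maximal. The section of $B^*_\x$ by the span of $(\zeta_j)_{j\in I}$ has dimension $\#I$ and is within $2/\tau$ of a cube.
\end{proof}

\section{Counting dual unit balls and proof of Theorem~\ref{T:Count}}\label{S:Count}

A multicurve can be arbitrarily complicated and still have a small dual unit ball. We show that its norm can nevertheless be recovered from a small amount of data.

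\subsection{Reduction to a small graph}
Consider a realized polytope in $[-R,R]^{2g}$, and let $G$ be given by Lemma~\ref{L:Dual}. The coordinates correspond to a basis $e_1,\dots,e_{2g}$ of $\HH_1(\Sigma;\ZZ)$ with $\x_G(e_i)\le R$. So loops of length at most $R$ span the homology, and the loops of a short basis have length at most $R$.

Their union has at most $2gR$ edges and at most $2g$ components. As long as two components are at distance at most the current number of edges, add a shortest path between them. Each step lowers the number of components and at most doubles the number of edges. We end with a subgraph $F$ with $m\le4^ggR$ edges, whose components are at mutual distance greater than $m$.

Cut $\Sigma$ along $F$. Each piece $U$ is a compact surface, and it inherits from $G$ a graph $G_U$ containing $\partial U$. Each boundary circle maps to a closed walk in $F$, and these walks have total length $2m$. We call \term{corners} the $2m$ vertices on the boundary circles.

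A closed curve in $U$ can be pushed off $F$, which carries all the real homology. So it is null-homologous in $\Sigma$. This has three consequences.
\begin{itemize}
\item The piece $U$ has genus zero.
\item Distinct boundary circles of $U$ map to distinct components of $F$. Otherwise some closed curve would cross a parallel copy of one of them exactly once.
\item The space $\HH_1(\Sigma;\RR)$ is the quotient of $\HH_1(F;\RR)$ by the boundary walks.
\end{itemize}

For corners $p,q$ on the same boundary circle of $U$, let $d(p,q)$ be their distance in $G_U$. Form an abstract graph $\widehat F$ by adding to $F$ an edge of length $d(p,q)$ for each such pair with $p\ne q$. A cycle of $\widehat F$ has a homology class, obtained by replacing each new edge with an arc of the boundary circle.

\begin{lemma}\label{L:Reduce}
For an integral class $a$, the norm $\x_G(a)$ is the least length of an integral cycle of class $a$ in $\widehat F$.
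\end{lemma}

\begin{proof}
Replacing new edges by shortest paths in the graphs $G_U$ gives one inequality. Conversely, take a shortest integral cycle of class $a$ in $G$ and decompose it into loops. Each loop meets $F$, since it would otherwise be null-homologous. So the cycle consists of edges of $F$ and of paths in the graphs $G_U$ that join corners. It is enough to show that no such path joins two different boundary circles.

Suppose that exactly $k\ge1$ paths in a piece $U$ do so. Each has length greater than $m$. A parallel copy of a boundary circle has zero intersection number with the cycle, so as many of the $k$ paths start on this circle as end on it. We can therefore replace the $k$ paths by $k$ arcs of boundary circles, each of length at most $m$, with the same total boundary. The difference is a cycle in $U$, so the class is unchanged. The length has decreased, which is a contradiction.
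\end{proof}

The next lemma uses the usual Monge property of distances around a face of a planar graph; compare \cite{AGMW}.

\begin{lemma}\label{L:Monge}
Given $F$ and its boundary walks, there are at most $(2m+1)^{4m}$ possibilities for the function $d$.
\end{lemma}

\begin{proof}
Let $p,p'$ be consecutive corners of a boundary circle, and let $p,p',q,q'$ be in cyclic order. Since $U$ is planar, shortest paths from $p$ to $q$ and from $p'$ to $q'$ share a vertex. Exchanging their ends gives $d(p,q')+d(p',q)\le d(p,q)+d(p',q')$. So the function $q\mapsto d(p',q)-d(p,q)$ is non-decreasing as $q$ goes around from $p'$ to $p$. It takes values in $\{-1,0,1\}$, so there are at most $(2m+1)^2$ possibilities for it. These $2m$ functions determine $d$, because $d(q,q)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Count}}
The graph $F$ and its boundary walks are determined by the cyclic orders at the vertices, that is, by a permutation of $2m$ half-edges. By Lemma~\ref{L:Reduce}, each $e_i$ is represented in $\widehat F$ by a cycle with at most $R$ edges. So it is represented in $F$ by an integral cycle whose coefficients have absolute value at most $2R$. These data and the function $d$ determine the norm in the basis $(e_i)$, hence the polytope. The number of realized polytopes in the box is therefore at most
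\[ \sum_{m\le4^ggR}(2m)!\,(2m+1)^{4m}(4R+1)^{2gm}\le R^{C_gR}. \]

For the lower bound, the box contains at least $R^{2g}/2$ nonzero points with even integer coordinates. Their squared Euclidean norms take at most $2gR^2$ values. So some sphere centred at the origin contains $M\ge R^{2g-2}/(4g)$ of them. This set of points is invariant under signed permutations of the coordinates, so it spans $\RR^{2g}$. Fix $2g$ linearly independent antipodal pairs in it, and add any subset of the other $M/2-2g$ pairs. All chosen points are vertices of their convex hull. We thus obtain $2^{M/2-2g}$ distinct admissible polytopes.\qed

\section{Questions}

\noindent\textbf{On the estimates.}
In Theorem~\ref{T:Segment}, the dependence on the genus comes only from Lemma~\ref{L:Parallel}.

\begin{ques}
Does the unit sphere of every surface norm in genus $g\ge2$ contain a segment whose length is bounded below independently of $g$? What are the best powers of $L$ in Theorem~\ref{T:Cube}?
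\end{ques}

\noindent\textbf{On the realized polytopes.}
The proof of Theorem~\ref{T:Count} does not use the fact that realizing multicurves can be taken simple, and its upper bound may be far from sharp.

\begin{ques}
For fixed $g\ge2$, how fast does the number of realized polytopes in $[-R,R]^{2g}$ grow? Can one recognize them in time polynomial in $R$?
\end{ques}

\begin{thebibliography}{AGMW}

\bibitem[AGMW]{AGMW} A. Abboud, P. Gawrychowski, S. Mozes, O. Weimann, \emph{Near-optimal compression for the planar graph metric}, Proc. SODA (2018).

\bibitem[BB]{BB} I. Babenko, F. Balacheff, \emph{Sur la forme de la boule unit\'e de la norme stable unidimensionnelle}, Manuscripta Math. 119 (2006), 347--358.

\bibitem[BM]{BM} F. Balacheff, D. Massart, \emph{Stable norms of non-orientable surfaces}, Ann. Inst. Fourier 58 (2008), 1337--1369.

\bibitem[BS]{BS} P. Buser, P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. 117 (1994), 27--56.

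\bibitem[CKR]{CKR} G. C\u alinescu, H. Karloff, Y. Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. 34 (2005), 358--372.

\bibitem[CP]{CP} M. B. Cohen, R. Peng, \emph{$\ell_p$ row sampling by Lewis weights}, Proc. STOC (2015); arXiv:1412.0588.

\bibitem[CD]{CD} M. Cossarini, P. Dehornoy, \emph{Intersection norms on surfaces and Birkhoff sections for geodesic flows}, arXiv:1604.06688, version of November 2024.

\bibitem[DKO]{DKO} S. J. Dilworth, D. Kutzarova, M. I. Ostrovskii, \emph{Lipschitz-free spaces on finite metric spaces}, Canad. J. Math. 72 (2020), 774--804.

\bibitem[EP]{EP} P. Erd\H os, L. P\'osa, \emph{On the maximal number of disjoint circuits of a graph}, Publ. Math. Debrecen 9 (1962), 3--12.

\bibitem[EW]{EW} J. Erickson, K. Whittlesey, \emph{Greedy optimal homotopy and homology generators}, Proc. SODA (2005).

\bibitem[FRT]{FRT} J. Fakcharoenphol, S. Rao, K. Talwar, \emph{A tight bound on approximating arbitrary metrics by tree metrics}, J. Comput. System Sci. 69 (2004), 485--497.

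\bibitem[Gr]{Gr} M. Gromov, \emph{Systoles and intersystolic inequalities}, S\'emin. Congr. 1, Soc. Math. France (1996), 291--362.

\bibitem[LS]{LS} J. R. Lee, A. Sidiropoulos, \emph{Genus and the geometry of the cut graph}, Proc. SODA (2010).

\bibitem[Ma]{Ma} D. Massart, \emph{Stable norms of surfaces: local structure of the unit ball at rational directions}, Geom. Funct. Anal. 7 (1997), 996--1010.

\bibitem[Sa]{Sa} A. K. Sane, \emph{Intersection norms and one-faced collections of curves}, arXiv:1809.03190.

\bibitem[Sc]{Sc} A. Schrijver, \emph{Graphs on the torus and geometry of numbers}, J. Combin. Theory Ser. B 58 (1993), 147--158.

\bibitem[Ta]{Ta} M. Talagrand, \emph{Embedding subspaces of $L_1$ into $\ell_1^N$}, Proc. Amer. Math. Soc. 108 (1990), 363--369.

\bibitem[Th]{Th} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

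\end{thebibliography}

\end{document}
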